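\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Convexity of level sets and triangles]{Convexity of level sets of solutions to semilinear equations is decided by triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when solutions of the Dirichlet problem for $-\Delta u=f(u)$ have convex superlevel sets on all convex plane domains. For positive $f$ with $tf'(t)<f(t)$, a class containing the concave and the nonincreasing functions, we show that this happens if and only if it happens on isosceles triangles. The proof rests on a pointwise comparison of Hessians.

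We also show that the answer is negative for the linear equation $-\Delta u=1+u$, in every dimension greater than one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded convex domain, not necessarily smooth, and let $u\in C^\infty(\Omega)\cap C(\ov\Omega)$ be a positive solution of
\begin{equation}\label{main}
\begin{split}
-\Delta u={}&f(u),\qquad\textrm{in }\Omega,\\
u={}&0,\qquad\textrm{on }\partial\Omega,
\end{split}
\end{equation}
where $f:[0,\infty)\to(0,\infty)$ is smooth. We assume throughout that
\begin{equation}\label{H}
tf'(t)<f(t),\qquad\textrm{for all }t\ge0.
\end{equation}
This holds if $f$ is concave, and also if $f$ is nonincreasing. It implies that (\ref{main}) has at most one solution, and that $f(t)/t$ decreases to a limit
$$\ell=\lim_{t\to\infty}\frac{f(t)}{t}\ge0.$$
When $\ell=0$, a solution exists on every bounded convex domain.

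Steinerberger \cite{S} asked for conditions on $f$ and $\Omega$ under which $u$ is concave. Chau-Weinkove \cite{CW} gave such a condition, for concave nonincreasing $f$, by comparing $\partial\Omega$ with ellipses. Some restriction on $\Omega$ is unavoidable, even for $f=1$. The property that one may hope for on \emph{all} convex domains is that $u$ is \emph{quasiconcave}, meaning that the sets $\{u>t\}$ are convex. Lions \cite{L} conjectured that this is always so. The conjecture is false \cite{HNS,Z}, and what remains is the following.

\begin{question}\label{Q}
For which $f$ is $u$ quasiconcave on every convex domain?
\end{question}

Until now there have been sufficient conditions, and counterexamples for particular $f$. Our main result is a condition which is both necessary and sufficient. It says that triangles are the worst case, and that this is true point by point.

\begin{theorem}\label{mainthm}
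Assume (\ref{H}).
\begin{enumerate}
\item Every solution of (\ref{main}) on a bounded convex plane domain is quasiconcave if and only if every solution on an isosceles triangle is quasiconcave.
\item Suppose that $\ell=0$. Let $u$ solve (\ref{main}) on a bounded convex plane domain $\Omega$, and let $x_0\in\Omega$ with $\nabla u(x_0)\ne0$. Then for every unit vector $e$,
\begin{equation}\label{hess}
u_{ee}(x_0)\le\sup_w\,w_{ee}(x_0),
\end{equation}
where $w$ ranges over the solutions of (\ref{main}) on isosceles triangles containing $x_0$ which satisfy $w(x_0)=u(x_0)$ and $\nabla w(x_0)=\nabla u(x_0)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
\
\begin{enumerate}
\item[(i)] Part (2) applies to other kinds of concavity too. Let $\ell=0$ and let $\varphi$ be an increasing $C^2$ function on $(0,\infty)$. Since $\varphi(u)_{ee}=\varphi'(u)u_{ee}+\varphi''(u)u_e^2$, and since noncritical points of $u$ are dense, $\varphi(u)$ is concave on all convex plane domains if and only if it is concave on all isosceles triangles.

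\smallskip

\item[(ii)] The proof uses only the triangles of one sufficiently large height, and only the points in the half nearest the apex. So (\ref{hess}) is a comparison with long sectors, indexed by their angle.

\smallskip

\item[(iii)] The criterion in (1) refers to model solutions. It is not an inequality for $f$ in closed form, and we do not obtain one. In Section \ref{comparison} we show that the explicit condition given by very thin triangles is necessary but not sufficient.

\smallskip

\item[(iv)] The argument uses the topology of the plane and the comparison principle. We do not know whether an analogue holds in higher dimensions, or without (\ref{H}).
\end{enumerate}
\end{remark}

When $\ell>0$ we can answer Question \ref{Q} outright. Triangles provide counterexamples, and so does any domain with a corner of less than $20$ degrees. We write $\lambda_1(\Omega)$ for the first Dirichlet eigenvalue.

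\begin{theorem}\label{cornerthm}
Assume (\ref{H}) and $\ell>0$. Let $\Omega$ be a bounded convex plane domain which coincides, near some boundary point, with a sector of angle less than $\pi/9$. Then for all $\lambda<\lambda_1(\Omega)/\ell$ sufficiently close to $\lambda_1(\Omega)/\ell$, the solution of
\begin{equation}\label{lam}
-\Delta u=\lambda f(u)\ \textrm{ in }\Omega,\qquad u=0\ \textrm{ on }\partial\Omega,
\end{equation}
is not quasiconcave.

Moreover, for each $n\ge2$ there is a smooth bounded strictly convex domain in $\R^n$ on which the solution of (\ref{main}) is not quasiconcave. This applies to $f(u)=1+u$, and the same conclusion holds for $f(u)=(1+u)^\gamma$ with $\gamma<1$ close to $1$.
\end{theorem}

To our knowledge these are the first counterexamples to the conjecture of Lions for a linear equation, and the first with $f$ concave. Positive concave $f$ are precisely those for which Chau-Weinkove \cite[Theorem 1.2]{CW} showed that concavity propagates inward from the boundary.

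We now describe the earlier work. Makar-Limanov \cite{M} proved that $\sqrt u$ is concave when $f=1$, and Brascamp-Lieb \cite{BL} proved that the first eigenfunction is log-concave. The maximum principles of Korevaar \cite{Kor} and Kennington \cite{Ken} led to many further sufficient conditions. A general one, due to Borrelli-Mosconi-Squassina \cite{BMS}, is that $\sqrt F$ be concave and $F/f$ convex, where $F(t)=\int_0^tf$. For $f(u)=u^p$ with $p>1$, quasiconcavity of all solutions on convex plane domains was recently established by Bartolucci-Cosentino-Dutta-Thizy \cite{BCDT}; see also \cite{CLPZZ}. In the other direction, Hamel-Nadirashvili-Sire \cite{HNS} found the first counterexample, and Zhang \cite{Z} found strictly stable counterexamples for superlinear $f$ such as $e^u$. We refer to \cite{Z2} for a survey.

Two ideas in our proof are borrowed. Counting nodal domains against the boundary of a convex plane domain is classical, see for example Cabr\'e-Chanillo \cite{CC}. Matching a solution to first order with a member of a model family appears in G\'alvez-Mira \cite{GM} and in \cite{BCDT}, and is similar in spirit to the boundary comparisons with conics in \cite{K,CW}. The new step is to build a connected family of matching triangles along which the two long sides change places.

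Theorem \ref{mainthm} is proved in Section \ref{section2}, except for the case $\ell>0$ of part (1). That case follows from Theorem \ref{cornerthm}, which is proved in Section \ref{section3}. Section \ref{comparison} compares our criterion with the one dimensional condition.

\section{Proof of Theorem \ref{mainthm}}\label{section2}

If $\ell>0$, apply Theorem \ref{cornerthm} to an isosceles triangle with apex angle less than $\pi/9$, and rescale to remove $\lambda$. This shows that both statements in (1) are false. We therefore assume that $\ell=0$ in this section, except in the first lemma. That lemma is a version of the comparison principle of Brezis-Oswald \cite{BO}, and holds for any $\ell$.

\begin{lemma}\label{comp}
Let $D\subset\R^n$ be open, and let $v,w\in C^2(D)\cap C(\ov D)$ be bounded nonnegative solutions of $-\Delta u=f(u)$. If $v\le w$ on $\partial D$ then $v\le w$ in $D$.
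\end{lemma}

\begin{proof}
Suppose not. Then there is $\theta_0>1$ such that, for all small $\ve>0$,
$$\theta:=\sup_D\frac{v}{w+\ve}\in[\theta_0,\infty).$$
The function $z=v-\theta(w+\ve)$ has supremum zero, and $z\le-\ve$ on $\partial D$. Maximizing $z-\eta\sqrt{1+|x|^2}$ and letting $\eta\to0$, we find points $x_j\in D$ with $z(x_j)\to0$ and $\limsup\Delta z(x_j)\le0$. Along a subsequence, $w(x_j)+\ve\to s$ and $v(x_j)\to\theta s$. Since $\Delta z=\theta f(w)-f(v)$ and $f(t)/t$ is decreasing,
$$f(s-\ve)\le\frac{f(\theta s)}{\theta}\le\frac{f(\theta_0s)}{\theta_0}.$$
The numbers $s$ stay bounded as $\ve\to0$. Hence $\theta_0f(s)\le f(\theta_0s)$ for some $s\ge0$. This contradicts (\ref{H}) if $s>0$, and $f(0)>0$ if $s=0$.
\end{proof}

For $h>0$, let $U_h$ be the positive solution of $-U''=f(U)$ on $(-h,h)$ with $U_h(\pm h)=0$. It exists because $0$ is a subsolution and, since $\ell=0$, the function $A\cos(\pi y/4h)$ is a supersolution for large $A$. It is even and concave, and
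\begin{equation}\label{energy}
\tfrac12(U_h')^2+F(U_h)=F(U_h(0)).
\end{equation}
By Lemma \ref{comp}, $U_h$ gives the only bounded solution of (\ref{main}) on a strip of half-width $h$. The number $U_h(0)$ is nondecreasing in $h$ by the same lemma, and strictly increasing because it determines $h$. Using $U_h$ as a supersolution, we obtain a solution on every bounded convex domain. We extend all solutions by zero.

\begin{lemma}\label{conv}
Let $D_j$ be bounded convex plane domains, each contained in some strip of a fixed half-width $H$. Suppose that they converge, locally in the Hausdorff sense, to a bounded convex domain or a strip $D$. Then the solutions $w_j$ on $D_j$ converge to the bounded solution on $D$, locally uniformly in $\R^2$ and locally smoothly in $D$. If instead the inradius of $D_j$ tends to zero, then $w_j\to0$ uniformly.
\end{lemma}

\begin{proof}
We have $w_j\le U_H(0)$, so $\Delta w_j$ is uniformly bounded. Let $d$ be the distance to a supporting line of $D_j$. Comparing $w_j$ with $U_H(0)d+Cd(1-d)$ on $D_j\cap\{d<1\}$ gives $w_j\le C'\operatorname{dist}(\cdot,\partial D_j)$. The lemma now follows from interior estimates and the uniqueness given by Lemma \ref{comp}.
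\end{proof}

Now let $u$, $\Omega$, $x_0$ and $e$ be as in part (2), and write
$$t=u(x_0)>0,\qquad g=|\nabla u(x_0)|>0.$$
Let $P\ne\Omega$ be a triangle, a strip or a half-plane containing $x_0$, and let $w$ be a positive solution on $P$ which vanishes on $\partial P$. We say that $(P,w)$ \emph{matches $u$} if $w(x_0)=u(x_0)$ and $\nabla w(x_0)=\nabla u(x_0)$.

\begin{lemma}\label{nodal}
Suppose that $(P,w)$ matches $u$, and put $D=\Omega\cap P$ and $z=u-w$. Then $\Omega\cap\partial P$ has at least two components.

If it has exactly two, and $z_{ee}(x_0)>0$, then the component of $\{x\in D\mid z>0\}$ which contains $x_0+se$ for small $s>0$ has boundary points on exactly one of them.
\end{lemma}

\begin{proof}
On $\Omega\cap\partial P$ we have $z=u>0$, and on the rest of $\partial D$ we have $z=-w\le0$. By Lemma \ref{comp}, every component of $\{z>0\}$ has a boundary point on $\Omega\cap\partial P$, and no component of $\{z<0\}$ is relatively compact in $D$.

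The function $z$ solves a linear equation $\Delta z+cz=0$ with $c$ bounded. It is not identically zero, since $P\ne\Omega$. By the theorem of Hartman-Wintner \cite{HW}, $z$ is asymptotic at $x_0$, together with its gradient, to a nonzero homogeneous harmonic polynomial. The degree is at least two. Hence the nodal set divides a small disc about $x_0$ into at least four sectors, on which the sign of $z$ alternates.

Two different positive sectors cannot belong to the same component of $\{z>0\}$. If they did, there would be a Jordan curve through $x_0$, otherwise contained in $\{z>0\}$, with a negative sector on each side of it. Since $D$ is convex, the curve would enclose a component of $\{z<0\}$ which is relatively compact in $D$.

On the other hand, each point of $\Omega\cap\partial P$ has a neighborhood which meets $D$ in a convex subset of $\{z>0\}$. So each component of $\Omega\cap\partial P$ borders exactly one component of $\{z>0\}$. Therefore $\Omega\cap\partial P$ has at least as many components as there are positive sectors. If it has exactly two, then there are exactly two positive sectors, and their components in $\{z>0\}$ border one each. When $z_{ee}(x_0)>0$, one of these sectors contains $x_0+se$ for small $s>0$.
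\end{proof}

We will apply the lemma when only two sides of $P$ can meet $\Omega$. Each side meets $\Omega$ in a connected set, so $\Omega\cap\partial P$ then consists of one segment in each of the two sides. If $z_{ee}(x_0)>0$, we call the side singled out by Lemma \ref{nodal} the \emph{marked side} of $P$.

The marked side is stable under limits, in the following sense. Suppose that $(P_j,w_j)$ and $(P,w)$ all match $u$ and have marked sides. Suppose that the two sides of $P_j$ converge to those of $P$, and that $w_j\to w$ as in Lemma \ref{conv}. Then for large $j$ the marked side of $P_j$ is the one which converges to the marked side of $P$.

To see this, choose $s_0>0$ so that $z_{ee}>0$ on the closed segment from $x_0$ to $x_0+s_0e$. Choose a closed disc $B\subset\Omega$, centered on the marked side of $P$, which is so small that $u>w$ on $B$. Join $x_0+s_0e$ to $B$ by a path in $\{x\in D\mid z>0\}$. For large $j$, the function $u-w_j$ is positive on the segment with $x_0$ removed, on the path, and on $B$. Moreover $B$ meets the corresponding side of $P_j$, so this side is marked.

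\medskip

We next find a matching strip. Consider the solution of $-U''=f(U)$ with $U(0)=t$ and $U'(0)=g$, on the largest interval on which it is positive. Since $U$ is concave, the interval is bounded on the left. Regarding $U$ as a function of the coordinate in the direction of $\nabla u(x_0)$, we obtain a strip or a half-plane which matches $u$. A half-plane is excluded by Lemma \ref{nodal}. So there is a matching strip $S$, and it is unique. We denote its half-width by $h_0$. By (\ref{energy}),
\begin{equation}\label{h0}
\tfrac12g^2+F(t)=F(U_{h_0}(0)).
\end{equation}
Since $g>0$, the point $x_0$ is not on the center line of $S$. Thus $S$ has a \emph{near side} and a \emph{far side}, as seen from $x_0$.

For $L>0$ and $0<\omega<\pi$, let $w_\omega$ be the solution on the isosceles triangle
$$T_\omega=\{(x_1,x_2)\mid |x_2|<x_1\tan(\omega/2),\ x_1<L\}.$$
We call its two equal sides the \emph{upper} and \emph{lower} sides. The function $w_\omega$ is even in $x_2$, and depends continuously on $\omega$. It is strictly increasing in $\omega$ at interior points, by Lemma \ref{comp} and the strong maximum principle.

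For $0<\mu\le L/2$, reflection in the line $\{x_1=\mu\}$ maps $T_\omega\cap\{x_1<\mu\}$ into $T_\omega$. For $\mu>0$, reflection in $\{x_2=\mu\}$ maps $T_\omega\cap\{x_2>\mu\}$ into $T_\omega$. Comparing $w_\omega$ with its reflections, as in \cite{GNN}, we obtain from Lemma \ref{comp} and the Hopf Lemma that
\begin{equation}\label{mono}
\partial_1w_\omega>0\ \textrm{ for }x_1\le L/2,\qquad \partial_2w_\omega<0\ \textrm{ for }x_2>0.
\end{equation}

\bigskip
\noindent
{\bf Claim.}
For all large $L$, there is a connected set $\mathcal K$ of pairs $(\omega,p)$, where $p=(p_1,p_2)\in T_\omega$ satisfies $p_1\le L/2$, $p_2\ge0$ and
\begin{equation}\label{match}
w_\omega(p)=t,\qquad|\nabla w_\omega(p)|=g.
\end{equation}
The set $\mathcal K$ contains a pair with $p_2=0$ and a pair with $p_1=L/2$.

\begin{proof}[Proof of Claim]
Write $q=(L/2,0)$. Consider first the angle $\omega$ given by $(L/2)\tan(\omega/2)=h_0$. As $L\to\infty$, the domain $T_\omega-q$ converges to a strip of half-width $h_0$. By Lemma \ref{conv} and (\ref{h0}), $w_\omega(q)\to U_{h_0}(0)>t$. On the other hand, for fixed $L$ we have $w_\omega(q)\to0$ as $\omega\to0$. Hence for large $L$ there is a smaller angle $\omega_0$ with $w_{\omega_0}(q)=t$. As $L\to\infty$, the domains $T_{\omega_0}-q$ subconverge to strips centered at the origin, and they cannot collapse since $t>0$. Thus $\nabla w_{\omega_0}(q)\to0$. We fix $L>4h_0$ so large that
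\begin{equation}\label{left}
|\nabla w_{\omega_0}(q)|<g.
\end{equation}

Next we show that, for some $\omega_1\in(\omega_0,\pi)$,
\begin{equation}\label{right}
|\nabla w_{\omega_1}(p)|>g\qquad\textrm{whenever }w_{\omega_1}(p)=t\textrm{ and }p_1\le L/2.
\end{equation}
Indeed, take any sequence $\omega\to\pi$ and any points $p$ with $w_\omega(p)=t$ and $p_1\le L/2$. The domains $T_\omega-(0,p_2)$ subconverge to a strip $\{c<x_1<L\}$ with $0\le c\le L/2$. Its half-width $h$ is at least $L/4>h_0$. By Lemma \ref{conv}, (\ref{energy}) and (\ref{h0}),
$$\tfrac12|\nabla w_\omega(p)|^2\to F(U_h(0))-F(t)>\tfrac12g^2.$$
So (\ref{right}) holds for all $\omega_1$ close enough to $\pi$.

For $\omega\in[\omega_0,\omega_1]$ we have $w_\omega(q)\ge t$. By (\ref{mono}) there is a unique $a(\omega)\in(0,L/2]$ with $w_\omega(a(\omega),0)=t$. For $s\in[0,1]$, again by (\ref{mono}), there is a unique point $p=p(\omega,s)$ with
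$$p_1=(1-s)a(\omega)+sL/2,\qquad p_2\ge0,\qquad w_\omega(p)=t.$$
Uniqueness implies that $p(\omega,s)$ is continuous. Hence so is
$$G(\omega,s)=|\nabla w_\omega(p(\omega,s))|-g,$$
on the rectangle $[\omega_0,\omega_1]\times[0,1]$. We have $p(\omega_0,s)=q$ for all $s$, so $G<0$ on the left edge by (\ref{left}). On the right edge $G>0$, by (\ref{right}). The compact set $\{G=0\}$ therefore separates these two edges, and so it contains a connected set meeting both $\{s=0\}$ and $\{s=1\}$. We let $\mathcal K$ be the image of this set under $(\omega,s)\mapsto(\omega,p(\omega,s))$.
\end{proof}

Write $\bar p=(p_1,-p_2)$, and let $\mathcal K^*$ be the union of $\mathcal K$ with the set of pairs $(\omega,\bar p)$ for $(\omega,p)\in\mathcal K$. The two sets have a pair in common, so $\mathcal K^*$ is connected. All pairs in $\mathcal K^*$ satisfy (\ref{match}). For each of them there is a unique orientation preserving rigid motion which takes $p$ to $x_0$ and $\nabla w_\omega(p)$ to $\nabla u(x_0)$, and it depends continuously on $(\omega,p)$. Let $P(\omega,p)$ be the image of $T_\omega$ under this motion. Its sides keep the names upper and lower.

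We take $L>2\operatorname{diam}\Omega$, so that the base of $P(\omega,p)$ does not meet $\ov\Omega$. Then $P(\omega,p)$ matches $u$, and by Lemma \ref{nodal} both its upper side and its lower side meet $\Omega$.

For each large $L$, choose $(\omega_L,p_L)\in\mathcal K$ such that $p_L$ has first coordinate $L/2$. The distance from $p_L$ to the lower side of $T_{\omega_L}$ is at least $(L/2)\sin(\omega_L/2)$. As we have just seen, it is at most $\operatorname{diam}\Omega$. Hence $\omega_L\to0$ as $L\to\infty$, and $L\tan(\omega_L/2)$ stays bounded. By Lemma \ref{conv}, the domains $T_{\omega_L}-p_L$ subconverge to a strip, whose solution has value $t$ and slope $g$ at the origin. Since $p_L$ lies in the upper half of the triangle, the origin is nearer to the upper side of this strip. By the uniqueness of $S$, we conclude that as $L\to\infty$,
\begin{equation}\label{ends}
\begin{split}
&P(\omega_L,p_L)\to S,\quad\textrm{with the upper side tending to the near side of }S,\\
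&P(\omega_L,\bar p_L)\to S,\quad\textrm{with the lower side tending to the near side of }S.
\end{split}
\end{equation}

We can now prove (2). Suppose that (\ref{hess}) fails. Then $u_{ee}(x_0)>w_{ee}(x_0)$ for the solution $w$ on each $P(\omega,p)$. By (\ref{ends}), the same strict inequality holds for the solution on $S$, since the value of its second derivative is a limit of terms in the supremum. So all of these domains have a marked side.

By stability, the name (upper or lower) of the marked side is locally constant on $\mathcal K^*$. Since $\mathcal K^*$ is connected, it is the same for $P(\omega_L,p_L)$ and $P(\omega_L,\bar p_L)$. Now apply stability to (\ref{ends}), with $L$ large. If the near side of $S$ is marked, then the marked side is the upper one for the first triangle and the lower one for the second. If the far side of $S$ is marked, it is the other way around. In both cases we have a contradiction. This proves (2).

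\medskip

Finally we prove (1). One direction is trivial. For the other, assume that the solutions on isosceles triangles are quasiconcave. Take $e$ orthogonal to $\nabla u(x_0)$ in (\ref{hess}). Then $w_{ee}(x_0)\le0$ for each competitor $w$, and so $u_{ee}(x_0)\le0$. Thus for every regular value $\tau>0$ of $u$, the boundary of $\{u>\tau\}$ has nonnegative curvature, and each component of $\{u>\tau\}$ is convex.

Let $a,b\in\Omega$, and let $\tau_0>0$ be the supremum of those $\tau$ for which $a$ and $b$ lie in the same component $K_\tau$ of $\{u>\tau\}$. By Sard's theorem, the set $K=\bigcap_{\tau<\tau_0}K_\tau$ is convex. It contains the segment $[a,b]$, and $u\ge\tau_0$ on $K$.

Suppose that $u(a)$ and $u(b)$ both exceed $\tau_0$. Then $K$ contains neighborhoods of $a$ and $b$, so $[a,b]$ lies in the interior of $K$. Since $\Delta u<0$, the function $u$ has no local minimum, and hence $u>\tau_0$ on $[a,b]$. This contradicts the definition of $\tau_0$. Therefore $u\ge\tau_0\ge\min(u(a),u(b))$ on $[a,b]$, and $u$ is quasiconcave.

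\section{Proof of Theorem \ref{cornerthm}}\label{section3}

We will use the following observation. Let $v$ be smooth and quasiconcave on one side of a line segment, up to the segment. Suppose that in coordinates $(r,y)$, with $r$ along the segment,
$$v=g(r)y+O(y^2),\qquad g>0.$$
Then
\begin{equation}\label{bdry}
1/g\ \textrm{ is a convex function of }r.
\end{equation}
Indeed $v=\ve+O(\ve^2)$ at the two points $(r_i,\ve/g(r_i))$, $i=0,1$. Evaluating $v$ at a convex combination of these points and letting $\ve\to0$ gives
$$g\big((1-s)r_0+sr_1\big)\left(\frac{1-s}{g(r_0)}+\frac{s}{g(r_1)}\right)\ge1,$$
which is (\ref{bdry}).

\medskip

Write $\lambda_*=\lambda_1(\Omega)/\ell$, and let $\phi$ be the first eigenfunction of $\Omega$, with $\max\phi=1$. For $0<\lambda<\lambda_*$, a large multiple of the first eigenfunction of a slightly larger domain is a supersolution of (\ref{lam}). So (\ref{lam}) has a solution $u_\lambda$, which is unique by Lemma \ref{comp}. Let $M_\lambda=\max u_\lambda$. Multiplying the equation by $\phi$ gives
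$$(\lambda_1(\Omega)-\lambda\ell)\int_\Omega u_\lambda\phi=\lambda\int_\Omega\big(f(u_\lambda)-\ell u_\lambda\big)\phi.$$
Since $f(t)>\ell t$ for all $t\ge0$, it follows that $M_\lambda\to\infty$ as $\lambda\to\lambda_*$.

Choose $k>0$ with $\lambda_*f(t)\le k^2(1+t)$ for all $t\ge0$. The functions $u_\lambda/M_\lambda$ have bounded Laplacian, so they are uniformly Lipschitz on the convex domain $\Omega$. Any limit solves $-\Delta\psi=\lambda_1(\Omega)\psi$, is nonnegative and has maximum one. Hence $u_\lambda/M_\lambda\to\phi$ uniformly. The convergence is in $C^1$ up to any flat part of the boundary.

Take polar coordinates $(r,\theta)$ at the corner, so that $\Omega$ coincides near the origin with the sector $\Sigma=\{|\theta|<\omega/2\}$. Put $N=\pi/\omega>9$, and define
$$Q=\frac{r^2}{4}\left(\frac{\cos2\theta}{\cos\omega}-1\right),\qquad R=r^N\cos N\theta.$$
Both functions are positive in $\Sigma$ and vanish on $\partial\Sigma$, and they satisfy $-\Delta Q=1$ and $\Delta R=0$.

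Let $J_N$ be the Bessel function of order $N$. Fix $r_1>0$ so small that, on $\{r\le r_1\}$, the domain $\Omega$ agrees with $\Sigma$ and $2k^2Q\le1$, and so small that $kr_1$ is less than the first positive zero of $J_N$. Then the maximum principle holds for $\Delta+k^2$ on $\Sigma\cap\{r<r_1\}$. On the arc $\{r=r_1\}$, the $C^1$ convergence and the Hopf Lemma give
$$cM_\lambda\cos N\theta\le u_\lambda\le CM_\lambda\cos N\theta,$$
for $\lambda$ close to $\lambda_*$. Here and below $c$ and $C$ are positive constants independent of $\lambda$.

The function $u_\lambda$ is superharmonic, and satisfies $-\Delta u_\lambda-k^2u_\lambda\le k^2$. The barrier
$$B=2k^2Q+CM_\lambda J_N(kr)\cos N\theta$$
satisfies $-\Delta B-k^2B=2k^2-2k^4Q\ge k^2$. Comparing $u_\lambda$ with $cM_\lambda R$ from below and with $B$ from above, we obtain
\begin{equation}\label{two}
cM_\lambda R\le u_\lambda\le C(r^2+M_\lambda r^N),\qquad\textrm{on }\Sigma\cap\{r<r_1\}.
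\end{equation}

We now rescale at the distance where the two terms on the right are equal. Set
$$\rho=M_\lambda^{-1/(N-2)},\qquad v_\lambda(x)=\rho^{-2}u_\lambda(\rho x).$$
Then $-\Delta v_\lambda=\lambda f(\rho^2v_\lambda)$, and (\ref{two}) becomes
$$cR\le v_\lambda\le C(r^2+r^N),\qquad\textrm{for }r<r_1/\rho.$$

Suppose that $u_\lambda$ is quasiconcave along some sequence $\lambda\to\lambda_*$. Since $\rho\to0$, a subsequence of $v_\lambda$ converges, locally uniformly on $\ov\Sigma$, to a quasiconcave function $v$. It vanishes on $\partial\Sigma$, obeys the same two bounds, and solves $-\Delta v=c_0$ with $c_0=\lambda_*f(0)>0$.

The function $v-c_0Q$ is harmonic, vanishes on $\partial\Sigma$, and is bounded in absolute value by $C(r^2+r^N)$. Expand it in the functions $r^{\pm jN}\sin(jN(\theta+\omega/2))$, $j\ge1$. The bound excludes every term except the one with $r^N$. Hence
$$v=c_0Q+c_1R,$$
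and $c_1>0$ because $v\ge cR$ for large $r$.

On a side of $\Sigma$, the inward normal derivative of $v$ is
$$g(r)=ar+br^m,\qquad a=\tfrac12c_0\tan\omega>0,\quad b=Nc_1>0,\quad m=N-1>8.$$
By (\ref{bdry}) we have $2(g')^2-gg''\ge0$ for all $r>0$. With $\xi=(b/a)r^{m-1}$, we compute
\[
\begin{split}
a^{-2}\big(2(g')^2-gg''\big)={}&2(1+m\xi)^2-m(m-1)\xi(1+\xi)\\
={}&m(m+1)\xi^2-m(m-5)\xi+2.
\end{split}
\]
The discriminant of this quadratic is
$$m^2(m-5)^2-8m(m+1)=m(m-1)^2(m-8)>0.$$
So the quadratic is negative at $\xi=(m-5)/(2m+2)>0$. Since $\xi$ takes every positive value, this is a contradiction. The first assertion of the theorem follows.

\medskip

After a dilation, we have a bounded convex plane domain $\Omega$ on which the solution $u$ of (\ref{main}) is not quasiconcave. Regard $u$ as a bounded solution on $\Omega\times\R^{n-2}$, and exhaust this set by an increasing sequence of smooth bounded strictly convex domains $\Omega_j$. Since $0$ is a subsolution and $u$ is a supersolution, there are solutions $u_j\le u$ on $\Omega_j$. They increase to a bounded solution on $\Omega\times\R^{n-2}$ with zero boundary values, which equals $u$ by Lemma \ref{comp}. Pointwise limits of quasiconcave functions are quasiconcave, so $u_j$ is not quasiconcave for large $j$.

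Finally, let $\Omega'$ be a domain obtained in this way for $f(u)=1+u$, with solution $u'$. Since $(1+t)^\gamma\le1+t$ for $\gamma<1$, the solution on $\Omega'$ for $f(u)=(1+u)^\gamma$ lies below $u'$. By interior estimates and Lemma \ref{comp}, it converges to $u'$ as $\gamma\to1$. Hence it is not quasiconcave when $\gamma$ is close to $1$.

\section{A comparison to the one dimensional condition}\label{comparison}

Long thin domains, on which the solution is close to one dimensional profiles, underlie the counterexamples in \cite{HNS,Z}. It is natural to ask whether very thin triangles would suffice in Theorem \ref{mainthm}. We show here that they give a useful necessary condition, but that this condition is not sufficient.

Suppose that the solutions on all isosceles triangles are quasiconcave. Fix $H$ such that $U_H$ exists, and let $w^\ve$ be the solution on the triangle $\{|x_2|<\ve x_1,\ x_1<H/\ve\}$. It lies below $U_H$, so the proof of Lemma \ref{conv} applies. It gives $w^\ve(h/\ve,y)\to U_h(y)$ as $\ve\to0$, for $|y|<h<H$. Hence
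\begin{equation}\label{oneD}
(h,y)\mapsto U_h(y)\ \textrm{ is quasiconcave}.
\end{equation}
Arguing as for (\ref{bdry}), we see in particular that $1/|U_h'(h)|$ is a convex function of $h$.

This already fails for some nonincreasing $f$. Take first the step function $f=1$ on $[0,1]$ and $f=1/2$ on $(1,\infty)$. If the boundary slope is $g>\sqrt2$, then (\ref{energy}) gives
$$h=\int_0^{g^2/2}\frac{dF}{f\sqrt{g^2-2F}}=g+\sqrt{g^2-2},\qquad\textrm{so that}\quad\frac1g=\frac{2h}{h^2+2}.$$
The last function is strictly concave for $\sqrt2<h<\sqrt6$. If we approximate the step by smooth nonincreasing functions with values in $[1/2,1]$, the integrals converge, and the failure of convexity persists.

On the other hand, (\ref{oneD}) holds for $f(u)=1+u$. In this case $U_h$ exists for $h<\pi/2$, and $U_h(y)=\cos y/\cos h-1$. The set where $U_h(y)>t$ is $\{|y|<Y(h)\}$, with
$$\cos Y=(1+t)\cos h,\qquad 0<Y<h.$$
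Differentiating twice, we get
$$Y'=\frac{\tan h}{\tan Y}>1,\qquad Y''=\big(1-(Y')^2\big)\cot Y<0.$$
So this set is convex. Nevertheless, by Theorem \ref{cornerthm}, every triangle with an angle less than $\pi/9$ has a dilate on which the solution is not quasiconcave. Thus the triangles in Theorem \ref{mainthm} cannot be replaced by their one dimensional limits.

\begin{thebibliography}{99}
\bibitem{K} Kosmodem'yanskii, A.A., \emph{Sufficient conditions for the concavity of the solution of the Dirichlet problem for the equation $\Delta u=-1$}, Mat. Zametki 42 (1987), no. 4, 537--542.
\end{thebibliography}

\end{document}
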